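\documentclass[paper=a4,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\avg}{\operatorname{avg}}

\title{Sharp bounds for covers by Sylow subgroups}
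\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
Let $P\ne1$ be a finite $p$-group, $m:=|P:\langle x^p:x\in P\rangle|$ and $\theta:=\frac{m-m/p}{m-1}$. We construct solvable groups with Sylow $p$-subgroup $P$ whose $p$-elements are covered by $\nu^\theta$ of their $\nu$ Sylow $p$-subgroups. This sharpens a theorem of Sambale and is optimal for every $P$: exactly among $p$-solvable groups, and up to a factor depending on $|P|$ among all finite groups. For large $p$ we also estimate the least value of $\nu$ in a group with a redundant Sylow $p$-subgroup, and we determine it for infinitely many $p$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group with $\nu_p(G)$ Sylow $p$-subgroups, and let $\gamma_p(G)$ be the least number of them needed to cover the set $G_p$ of $p$-elements. Maróti--Martínez--Moretó~\cite{MMM} call these Sylow subgroups \emph{redundant} if $\gamma_p(G)<\nu_p(G)$. Equivalently, every $p$-element lies in at least two of them. Extending examples of Schmidt, they realized every non-cyclic group of exponent $p$ as a redundant Sylow subgroup. Sambale~\cite[Theorem~1]{Sambale} did so for every non-cyclic $p$-group $P$. Given a prime $\ell\ne p$, his group $G$ has $\nu_p(G)=\ell^{|P|-1}$ and satisfies $\gamma_p(G)\le\ell^{1-p}\nu_p(G)$ and $|G_p|\le\ell^{1-p}|G|$. As a power of $\nu_p(G)$, this bound for $\gamma_p(G)$ has exponent $1-\frac{p-1}{|P|-1}$, which tends to $1$ as $P$ grows. On the other side, Gheri~\cite{Gheri} conjectured that $|G_p|\ge|P|\nu_p(G)^{1-1/p}$ for all $G$ with Sylow $p$-subgroup $P$, and proved this for $p$-solvable groups.

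We find the best exponent for every $P\ne 1$. It is
\[\theta:=\frac{m-m/p}{m-1},\qquad\text{where }m:=|P:\langle x^p:x\in P\rangle|.\]
Note that $1-\frac1p<\theta\le\frac{p}{p+1}$ whenever $P$ is non-cyclic. In Theorem~\ref{main} we construct groups with $\gamma_p(G)=\nu_p(G)^\theta$. Theorem~\ref{lower} shows that no $p$-solvable group does better, and that arbitrary finite groups can gain at most a factor depending on $|P|$. The analogous statements hold for $|G_p|$. In particular, Gheri's conjecture is true once $\nu_p(G)$ is large compared to $|P|$. We have not been able to remove the factor in general. Doing so would prove that conjecture in full.

Question~8.5 of \cite{MMM} asks for the least value $n_p$ of $\nu_p(G)$ among groups with redundant Sylow $p$-subgroups. Let $q>1$ be the least prime power with $q\equiv1\pmod p$. By \cite[Theorems~2 and 7]{Sambale}, the minimum over $p$-solvable groups is $q^{p+1}$, whereas the general lower bound in \cite[Lemma~4]{Sambale} is $p^2+p+1$. We show in Theorem~\ref{number} that $n_p\le(p+1)q^p$, which is smaller than $q^{p+1}$ unless $p$ is $2$ or a Mersenne prime. For large $p$ we prove that this is optimal up to a factor $q$, and exactly optimal if $q\le p^{3/2}$. Our lower bounds for groups that are not $p$-solvable rely on the classification of the finite simple groups.

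\section{Results}

For a finite $p$-group $P\ne1$ we keep $m$ and $\theta$ as above and put
\[K:=\langle x^p:x\in P\rangle,\qquad D:=P\setminus K,\qquad\mu:=1-\theta=\frac{m/p-1}{m-1}.\]
The symbol $\avg$ denotes the arithmetic mean over $x\in D$. If a $p$-element $x$ acts on a group $M$, let $\lambda_M(x)$ be the number of $x$-invariant Sylow $p$-subgroups of $M$. For $x\in G_p$, the number $\lambda_G(x)$ thus counts the Sylow $p$-subgroups containing $x$. If $P$ is a Sylow subgroup of $G$, then double counting gives $\lambda_G(x)|x^G|=\nu_p(G)|x^G\cap P|$. Hence,
\begin{equation}\label{count}
|G_p|=\sum_{x\in P}\frac{\nu_p(G)}{\lambda_G(x)},\qquad\gamma_p(G)\ge\max_{x\in P}\frac{\nu_p(G)}{\lambda_G(x)}.
\end{equation}

\begin{Thm}\label{main}
Let $P\ne1$ be a $p$-group and $\ell\ne p$ a prime. Then $P$ acts on arbitrarily large elementary abelian $\ell$-groups $N$ in such a way that $G:=N\rtimes P$ satisfies $\nu_p(G)=|N|$ and
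\[\gamma_p(G)=\nu_p(G)^\theta,\qquad|G_p|=|K|+|D|\nu_p(G)^\theta.\]
In particular, if $P$ is non-cyclic, then $P$ is redundant and $\gamma_p(G)\le\nu_p(G)^{p/(p+1)}$.
\end{Thm}
\begin{proof}
Take a finite field $F$ of characteristic $\ell$ with $|F|\ge m$. Let $N$ be the quotient of the permutation module $F[P/K]$ by its one-dimensional fixed space. Then $\C_N(P)=0$, so $\nu_p(G)=|N|=|F|^{m-1}$ and $\lambda_G(x)=|\C_N(x)|$ for $x\in P$. The subgroup $K$ acts trivially, while each $x\in D$ has $m/p$ cycles on $P/K$. Therefore $\dim\C_N(x)=m/p-1$ and $\nu_p(G)/\lambda_G(x)=\nu_p(G)^\theta$ for $x\in D$. Now \eqref{count} yields the formula for $|G_p|$ and $\gamma_p(G)\ge\nu_p(G)^\theta$.

There are fewer than $|F|$ subspaces $\C_N(x)$ with $x\in D$, and they have the same dimension. An $F$-space is not a union of fewer than $|F|$ proper subspaces. Adding one vector at a time, we therefore find a common complement $T$ of these subspaces. Every $p$-element has the form $x^n$ with $x\in P$ and $n\in N=\C_N(x)+T$, so it lies in $P^t$ for some $t\in T$. Finally, $|T|=|F|^{m-m/p}=\nu_p(G)^\theta$.
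\end{proof}

These groups are a variation of those in \cite[Theorem~1]{Sambale}. For elementary abelian $P$, the $p$-elements of such groups were counted in \cite[Example~2.5]{Gheri}. If a faithful action is desired, one can add a fixed faithful module to $N$. This changes $\nu_p(G)$, $\gamma_p(G)$ and $|G_p|$ only by bounded factors.

Our main task is to show that Theorem~\ref{main} cannot be improved.

\begin{Thm}\label{lower}
Let $G$ be a finite group with Sylow $p$-subgroup $P\ne1$. Then
\[\gamma_p(G)\ge c\,\nu_p(G)^\theta,\qquad|G_p|\ge|K|+c\,|D|\nu_p(G)^\theta,\]
where $c=1$ if $G$ is $p$-solvable, and $c>0$ depends only on $|P|$ in general.
\end{Thm}

We start with linear actions. If $\C_V(P)=0$, it is known that some fixed space $\C_V(x)$, and even the average one, has dimension at most $\frac1p\dim V$ (see \cite{IKMM,GM,NR}). The next lemma replaces $\frac1p$ by the optimal constant $\mu$.

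\begin{Lem}\label{linear}
Let $V$ be a finite-dimensional $P$-module over a field of characteristic different from $p$. Then
\[\avg\dim\C_V(x)\le\mu\dim V+\theta\dim\C_V(P).\]
\end{Lem}
\begin{proof}
All dimensions are determined by the Brauer character of $V$, which is an ordinary character of $P$. So we may assume that $V$ is a non-trivial irreducible complex module, with character $\chi$. Put $f(x):=\dim\C_V(x)/\dim V$. We have to show that
\begin{equation}\label{goal}
\sum_{x\in D}f(x)\le\Bigl(\frac mp-1\Bigr)|K|.
\end{equation}
If $K$ acts trivially, then $f(x)=\frac{1}{p\chi(1)}\sum_{i=0}^{p-1}\chi(x^i)$ and $\sum_{x\in D}\chi(x^i)=-|K|\chi(1)$ for $0<i<p$. Thus, equality holds in \eqref{goal}.

Otherwise some $z\in K$ acts as a scalar of order $p$, and $\sum_{i=0}^{p-1}f(xz^i)=f(x^p)$. Since $Dz=D$, the inequality \eqref{goal} is equivalent to
\[\Delta:=\sum_{x\in D}\bigl(1-f(x^p)\bigr)\ge(p-1)|K|.\]
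If $\chi(1)=1$, then $f(x^p)=0$ for all $x$ outside a maximal subgroup containing $\ker(\chi^p)$. Hence, $\Delta\ge(1-\frac1p)|P|\ge(p-1)|K|$. From now on let $\chi(1)>1$. Then $P$ is non-cyclic and $m\ge p^2$.

\emph{Case 1: $p=2$.} Suppose that $m=4$. Elements $x,y$ from two distinct non-trivial cosets of $K=\Phi(P)$ generate $P$. So Scott's inequality \cite[Theorem~1]{Scott} gives $f(x)+f(y)+f(xy)\le1$. Averaging over $x$ and $y$ proves \eqref{goal}. Now let $m\ge8$. We have $\operatorname{Re}\chi(g)\ge(2f(g)-1)\chi(1)$ for $g\in P$, and $\sum_{x\in P}\chi(x^2)\le|P|$ by the Frobenius--Schur theorem. As $\chi(1)\ge2$, this implies $\sum_{x\in P}f(x^2)\le\frac34|P|$. Therefore, $\Delta\ge\frac14|P|-|K|\ge|K|$.

\emph{Case 2: $p>2$.} Let $W$ be an irreducible constituent of the restriction of $V$ to $K$, and define $f_W$ like $f$. By Clifford's theorem, $W$ is non-trivial and $\Delta=\sum_{x\in D}(1-f_W(x^p))$. The module $W$ is either one-dimensional or induced from a maximal subgroup of $K$. In both cases there is $0\ne\omega\in\Hom(K,\FF_p)$ such that $f_W(k)\le\frac1p$ whenever $\omega(k)\ne0$.

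For $0\ne\eta\in\Hom(K,\FF_p)$ let
\[\cS(\eta):=\{\langle xK\rangle:x\in D,\ \eta(x^p)\ne0\}.\]
This is a set of subgroups of order $p$ of $P/K$. It is non-empty, because $K$ is generated by $p$-th powers and $\eta(x^p)=0$ for $x\in K$. The identity
\begin{equation}\label{power}
(xk)^p=x^p\,k^{x^{p-1}}\cdots k^xk
\end{equation}
shows that $k\mapsto\omega((xk)^p)$ is an affine function on $K$, i.\,e. a homomorphism plus a constant. If $\omega(x^p)\ne0$, then it is non-zero on at least $(1-\frac1p)|K|$ elements. The same applies to $x^2,\ldots,x^{p-1}$ in place of $x$. Consequently,
\[\Delta\ge|\cS(\omega)|(p-1)\Bigl(1-\frac1p\Bigr)^2|K|.\]
Since $3(1-\frac1p)^2>1$, it suffices to prove $|\cS(\omega)|\ge3$. Assume that $|\cS(\omega)|\le2$. We use the following observation twice. If $K\le Y\le P$ and $Y/K$ centralizes the members of $\cS(\omega)$, then the $\FF_p$-span of the $Y$-conjugates of $\omega$ contains a $Y$-invariant element $\eta\ne0$, and $\cS(\eta)\subseteq\cS(\omega)$.

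We first show that the members of $\cS(\omega)$ commute. Let $Y/K$ be a central subgroup of order $p$ of $P/K$. We may assume that $Y/K\notin\cS(\omega)$. With $\eta$ as above, there is $x\notin Y$ such that $\eta(x^p)\ne0$. Let $L$ be the intersection of the $P$-conjugates of $\ker\eta$. All conjugates of $\eta$ are $Y$-invariant, so $[K,Y]\le L$ and $Y/L$ is abelian. Thus, \eqref{power} with $k\in Y$ shows that $y\mapsto\eta((xy)^p)$ is affine on $Y$. It is non-zero on at least $(p-1)|K|\ge2|K|$ elements. Hence, two distinct cosets of $K$ in $xY$ generate members of $\cS(\omega)$. These members are distinct and commute, as desired.

Since $P/K$ is non-cyclic of exponent $p$, all members of $\cS(\omega)$ now lie in a subgroup $Y/K\cong C_p\times C_p$. Choose $\eta$ for this new $Y$. Then $Y/\ker\eta$ has order $p^3$, so its $p$-th power map is a homomorphism. It follows that $y\mapsto\eta(y^p)$ induces a homomorphism $Y/K\to\FF_p$, which is non-zero as $\varnothing\ne\cS(\eta)\subseteq\cS(\omega)$. But then $|\cS(\eta)|=p\ge3$, a contradiction.
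\end{proof}

The following formula is a version of results of Casolo~\cite{Casolo} and Gheri~\cite[Section~3]{Gheri}. Fix a chief series of $G$ and a Sylow $p$-subgroup $P$. For each factor $M$ of the series, $P$ determines a Sylow $p$-subgroup $Q$ of $M$ and acts on the $p'$-group $R_M:=\N_M(Q)/Q$.

\begin{Lem}\label{product}
For $x\in P$ we have $\lambda_G(x)=\prod_M\lambda_M(x)\,|\C_{R_M}(x):\C_{R_M}(P)|$.
\end{Lem}
\begin{proof}
Let $M\unlhd G$ be the lowest factor. We sort the Sylow subgroups $P_1$ containing $x$ according to the pair $(H,Q_1):=(P_1M,P_1\cap M)$. There are $\lambda_{G/M}(xM)$ candidates for $H$ and $\lambda_M(x)$ candidates for $Q_1$. By the Frattini argument, the subgroups belonging to a given pair are the Sylow $p$-subgroups $P_1$ of $\N_H(Q_1)$ containing $x$. The group $\N_H(Q_1)/Q_1$ has the normal $p$-complement $R:=\N_M(Q_1)/Q_1$. So their number is
\[|\C_R(x):\C_R(P_1)|=|\N_M(Q_1\langle x\rangle)|/|\N_M(P_1)|.\]
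This does not depend on the pair, since $Q_1\langle x\rangle$ is a Sylow subgroup of $M\langle x\rangle$ and $P_1$ is one of $G$. The claim follows by induction.
\end{proof}

For each $M$ and each prime, choose a $P$-invariant Sylow subgroup $L$ of $R_M$ and consider the chief factors of $L\rtimes P$ below $L$. Let $V_1,\ldots,V_h$ be the list of all non-trivial irreducible $P$-modules obtained in this way, with multiplicities. We recall three facts on coprime action \cite[Section~3E]{Isaacs}: $L$ is unique up to $\C_{R_M}(P)$-conjugacy, $\C_L(X)$ is a Sylow subgroup of $\C_{R_M}(X)$ for $X\le P$, and fixed points lift from quotients. So the list is well-defined up to isomorphism, and
\begin{equation}\label{modules}
\lambda_G(x)=\prod_M\lambda_M(x)\prod_{j=1}^h|\C_{V_j}(x)|.
\end{equation}
Here $\lambda_M(x)=1$ unless $M$ is non-abelian of order divisible by $p$. We show next that such factors also behave like modules, up to a bounded error. Until the proof of Theorem~\ref{lower} is complete, $O(1)$ denotes a quantity bounded in terms of $|P|$.

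\begin{Lem}\label{simple}
Let $P$ act on a direct product $M$ of non-abelian simple groups of order divisible by $p$, and suppose that $|M|_p\le|P|$. Then
\[\avg\log|\C_M(x)|\le\mu\log|M|+\theta\log|\C_M(P)|+O(1).\]
\end{Lem}
\begin{proof}
The number of simple factors is bounded, so we may assume that $P$ permutes them transitively. By Lemma~\ref{linear}, it suffices to find $w\ge0$ and a $P$-module $V$ of characteristic different from $p$ such that
\begin{equation}\label{approx}
\log|\C_M(X)|\ge w\dim\C_V(X)+O(1)\quad\text{for all }X\le P,\text{ with equality if $X$ is cyclic.}
\end{equation}
Let $S$ be a simple factor and $P_1:=\N_P(S)$. Then $\C_M(X)\cong\prod_g\C_S(P_1\cap gXg^{-1})$, where $g$ runs through $P_1\backslash P/X$. By Mackey's formula, the fixed spaces of a module induced from $P_1$ decompose in the same way. It is therefore enough to prove \eqref{approx} for $M=S$ and a $p$-subgroup $P\le\Aut(S)$, where $|P|$ and $|S|_p$ are bounded.

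If $|S|$ is bounded, take $V=0$. By the classification, we may thus assume that $S$ is of Lie type of bounded rank in characteristic $\ell\ne p$. Then $S$ has bounded index in $\bG^F$, where $\bG$ is a simple algebraic group of adjoint type and $F$ is a Steinberg endomorphism. Let $\Gamma$ be the group of abstract automorphisms of $\bG$ generated by the bijective endomorphisms of the algebraic group. We use the following description from \cite[Sections~1.15 and 2.5]{GLS}. We have $\Aut(S)=\C_\Gamma(F)/\langle F\rangle$. There is a homomorphism $\delta\colon\Gamma\to\mathbb{R}_{>0}$ with cyclic image whose kernel consists of the algebraic automorphisms. If $\delta(\tau)>1$, then $\delta(\tau)\ge\sqrt2$ and some power $\tau^i$ is a Frobenius map for the field with $\delta(\tau)^i$ elements. For a $\tau$-stable connected reductive subgroup $\mathbf{H}$, the order formula \cite[Theorem~1.6.7]{GeckMalle} gives
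\begin{equation}\label{order}
(\delta(\tau)-1)^{\dim\mathbf{H}}\le|\mathbf{H}^\tau|\le(\delta(\tau)+1)^{\dim\mathbf{H}}.
\end{equation}

The algebraic automorphisms in the preimage of $P$ in $\C_\Gamma(F)$ form a group which maps isomorphically onto a normal subgroup $P_0$ of $P$. We identify it with $P_0$. Let $X\le P$, $X_0:=X\cap P_0$ and $j:=|X:X_0|$. The preimage of $X$ has the form $X_0\langle\tau\rangle$ with $\delta(\tau)=\delta(F)^{1/j}$. Hence, $\C_{\bG^F}(X)=\C_\bG(X_0)^\tau$.

Let $W$ be the Lie algebra of $\bG$. Since $\ell\nmid|X_0|$, the group $\C_\bG(X_0)^\circ$ is reductive of dimension $\dim\C_W(X_0)$ by \cite[Propositions~A.8.10 and A.8.12]{CGP}. If $X$ is cyclic, then $X_0$ is generated by a semisimple automorphism. Its fixed group in the simply connected cover of $\bG$ is connected \cite[Theorem~8.2]{Steinberg}, so $\C_\bG(X_0)$ has a bounded number of components. Now \eqref{order} implies
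\[\log|\C_S(X)|\ge\frac{\log\delta(F)}{j}\dim\C_W(X_0)+O(1),\]
with equality for cyclic $X$. Let $V$ be induced from the $P_0$-module $W$ to $P$, and put $k:=|P:P_0|$. Conjugating $X_0$ by an element of $\Gamma$ does not change $\dim\C_\bG(X_0)$. Mackey's formula therefore gives $\dim\C_V(X)=\frac kj\dim\C_W(X_0)$. So \eqref{approx} holds with $w:=\frac1k\log\delta(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Denote the factor belonging to $M$ in Lemma~\ref{product} by $\Lambda_M(x)$. If $M$ is a $p$-group or a $p'$-group, then Lemma~\ref{linear}, applied to the modules $V_j$ arising from $M$, gives $\avg\log\Lambda_M(x)\le\mu\log\Lambda_M(1)$.

There are at most $\log_p|P|$ other chief factors $M$. For such an $M$, let $\overline P$ be the image of $P$ in $\Aut(M)$ and $H:=M\overline P\le\Aut(M)$. The proof of Lemma~\ref{product} shows that $\Lambda_M(x)=\lambda_H(\overline x)$. Hence,
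\[\Lambda_M(x)=\frac{|\overline x^H\cap\overline P|\,|\C_H(\overline x)|}{|\N_H(\overline P)|}\le|P|^2\frac{|\C_M(x)|}{|\C_M(P)|},\qquad
\Lambda_M(1)=|M:\N_M(\overline P)|\ge\frac{|M:\C_M(P)|}{|\Aut(\overline P)|}.\]
By Lemma~\ref{simple}, $\avg\log\Lambda_M(x)\le\mu\log\Lambda_M(1)+O(1)$. Summing over all $M$, we obtain
\[\avg\log\lambda_G(x)\le\mu\log\nu_p(G)-\log c\]
with $c$ as in the statement. The inequality of the arithmetic and geometric means now yields $\avg\nu_p(G)/\lambda_G(x)\ge c\,\nu_p(G)^\theta$. Both claims follow from \eqref{count}.
\end{proof}

Since $\theta(1-\frac1m)=1-\frac1p$, the same inequality of means gives $|K|+|D|\nu^\theta\ge|P|\nu^{1-1/p}$ for $\nu\ge1$. For $p$-solvable groups, Theorem~\ref{lower} thus refines Gheri's theorem to a bound which is attained for every $P$. For arbitrary groups it proves his conjecture whenever $\nu_p(G)$ exceeds a bound depending on $|P|$, because $\theta>1-\frac1p$.

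We turn to the number $n_p$. Recall that $q>1$ is the least prime power congruent to $1$ modulo $p$. For odd $p$ we have $p+1\le q\le2^{p-1}$.

\begin{Thm}\label{number}\hfill
\begin{enumerate}[(i)]
\item For every prime $p$ we have $n_p\le(p+1)q^p$.
\item For all sufficiently large $p$ we have $n_p\ge(p+1)q^{p-1}$, and $n_p=(p+1)q^p$ if $q\le p^{3/2}$.
\end{enumerate}
\end{Thm}
\begin{proof}[Proof of (i)]
Let $V$ be the permutation module of $\PSL(2,p)$ on the projective line, taken over $\FF_q$, modulo the constants. Its restriction to a Sylow $p$-subgroup $U$ is the regular module. Let $Z\cong C_p$ act on $V$ by scalars of order $p$. Put $G:=V\rtimes(\PSL(2,p)\times Z)$ and $P:=U\times Z$. As $\C_V(P)=0$, we have $\nu_p(G)=(p+1)q^p$. Each element of $Z$ lies in all $p+1$ Sylow subgroups of $\PSL(2,p)\times Z$. Each $x\in P\setminus Z$ has all $p$-th roots of unity as eigenvalues, so $\C_V(x)\ne0$ and $\lambda_G(x)>1$. Hence, $P$ is redundant.
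\end{proof}

The condition $q\le p^{3/2}$ is expected to hold for all large $p$. It holds infinitely often, since by Fouvry~\cite{Fouvry} there are infinitely many primes $\ell$ for which $\ell-1$ has a prime divisor $p>\ell^{2/3}$. Small primes cannot all be included in (ii). In $\Omega_8^+(2)$ the Sylow $5$-subgroups are isomorphic to $C_5\times C_5$ and have normalizers of order $400$, and every element of order $5$ has centralizer $C_5\times A_5$ (see \cite{Atlas}). So $n_5\le435456<6\cdot11^5$.

For the proof of (ii) let $p$ be large. Put $B:=(p+1)q^p$ if $q\le p^{3/2}$, and $B:=(p+1)q^{p-1}$ otherwise. Let $S$ be a non-abelian simple group with Sylow $p$-subgroup $Q\ne1$, and let $\alpha\in\Aut(S)$ be a $p$-element normalizing $Q$. We call $y\in Q$ \emph{good} if $\lambda_S(\alpha y)=1$. For $\alpha=1$ these are the \emph{picky} elements, studied for groups of Lie type in \cite{Malle}. Let $\kappa=\kappa(S,\alpha)$ be the least number of cosets of maximal subgroups of $Q$ which cover all good elements. We estimate $\kappa$ as follows.
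\begin{itemize}
\item[$(*)$] Suppose that $Q=Q_1\cdots Q_k$ with subgroups $Q_i$, and that $y_1\cdots y_k$ is good as soon as each $y_i\in Q_i$ avoids a set of at most $t|Q_i|/p$ elements depending on $y_1,\ldots,y_{i-1}$. Then $\kappa\ge p-t$.
\end{itemize}
Indeed, a coset of a maximal subgroup is a fiber of a non-zero homomorphism $Q\to\FF_p$. Assign it to the last $Q_i$ on which this homomorphism is non-zero. To avoid the coset we only need to exclude $|Q_i|/p$ further values of $y_i$. So fewer than $p-t$ cosets can be avoided simultaneously by a good element.

\begin{Lem}\label{kappa}
If $p$ is sufficiently large, then one of the following holds:
\begin{enumerate}[(a)]
\item $\nu_p(S)q^\kappa\ge B$.
\item $q\le p^{3/2}$, $\kappa\ge p-1$, $p\nmid|\Out(S)|$, and $\lambda_S(y)=1$ for all $y\in Q$ outside some maximal subgroup.
\end{enumerate}
Moreover, $\nu_p(S)>p^{3/2}$ unless $S\cong\PSL(2,p)$.
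\end{Lem}
\begin{proof}
Write $\nu:=\nu_p(S)$. If $\alpha$ is inner, we may assume that $\alpha=1$. Note that (a) holds if $\kappa\ge p-t$ and $\nu\ge(p+1)q^t$ for some $t$. It also holds if $\kappa\ge p-1$ and $q>p^{3/2}$. We shall use that a subgroup never has more Sylow $p$-subgroups than the whole group. As $p$ is large, $S$ is not sporadic.

\emph{Case 1: $S=A_n$.} Here $\alpha=1$. With $a:=\lfloor n/p\rfloor$ we have $\nu\ge((p-2)!)^a\ge((p+1)q)^a$. So we may assume that $a<p$. Then $Q\cong C_p^a$, and every product of $a$ disjoint $p$-cycles in $Q$ is good. By $(*)$, $\kappa\ge p-1$ and (a) holds.

\emph{Case 2: $S$ is of Lie type in characteristic $p$.} The Sylow $p$-subgroups correspond to the chambers of the building of $S$, and $\alpha$ preserves types since $p>3$. Let $\Omega_i$ be the set of chambers which are $i$-adjacent to, and different from, the chamber of $Q$. If $\alpha y$ fixes a second chamber, then it fixes the minimal galleries leading to it, and hence a chamber in some $\Omega_i$. We have $Q=Q_1\cdots Q_kQ_{k+1}$, where the simple root subgroup $Q_i$ ($i\le k$) acts regularly on $\Omega_i$ and trivially on the other $\Omega_j$, and $Q_{k+1}$ acts trivially on all of them. The number of fixed points of $\alpha y_i$ on $\Omega_i$ is divisible by $p$, and its mean over $y_i\in Q_i$ is $1$. So it is non-zero for at most $|Q_i|/p$ elements $y_i$, and $\kappa\ge p-1$ by $(*)$. If (a) fails, then $q\le p^{3/2}$ and $|Q|<\nu<(p+1)q<p^3$. Thus, $S$ is $\PSL(2,p)$ or $\PSL(2,p^2)$, and (b) holds. The last claim follows from $\nu>|Q|$.

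\emph{Case 3: $S$ is of Lie type over $\FF_r$ with $p\nmid r$.} For Suzuki and Ree groups, $r$ is an odd power of $2$ or $3$. Let $d$ be the order of $\langle r,-1\rangle\le\FF_p^\times$ and $s:=r^d$. Then $d$ is even and $r^{d/2}\equiv\pm1\pmod p$. Hence, $s\ge q$ and $s\ge(p-1)^2$. We will see that either $\nu\ge B$, or $S$ has no outer diagonal automorphism of order $p$ and
\begin{equation}\label{weak}
\nu\ge\varepsilon s/d
\end{equation}
for an absolute constant $\varepsilon>0$. Since $d\le\log_2s$, this implies $\nu>p^{3/2}$. It also settles the case where $p$ divides $|\Out(S)|$ and $r=r_0^p$. For then $s_0:=r_0^d$ satisfies $s_0\ge\max\{q,(p-1)^2\}$, so $\nu\ge\varepsilon s_0^p/\log_2s_0\ge(p+1)s_0^{p-1}$. If $q\le p^{3/2}$, then $s_0\ge2q$ and $s_0^{p-1}\ge q^p$. In either case $\nu\ge B$. So apart from \eqref{weak}, we only need to verify (a) or (b) when $p\nmid|\Out(S)|$ and $\alpha=1$.

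\emph{Case 3a: $S$ is exceptional.} We may work in $\bG^F$ with $\bG$ simply connected. As $p$ does not divide the order of the Weyl group $W$, the group $Q$ lies in an $F$-stable maximal torus \cite[II.5.19]{SS}. Let $\Psi$ be the set of roots which are non-trivial on $Q$. For Suzuki and Ree groups we keep only the long roots. This loses no kernels, since $F$ pairs them with short roots having the same kernel on $Q$. Let $\bL:=\C_\bG(Q)^\circ$. From $|\N_\bG(\bL):\bL|\le|W|$ and \eqref{order} we get $\nu\ge\varepsilon r^{|\Psi|}$.

If $y\in Q$ is not in the kernel of any root in $\Psi$, then the connected group $\C_\bG(y)$ equals $\bL$, and $y$ is good. Each of these kernels lies in a unique maximal subgroup of $Q$. Let $t\ge1$ be the number of maximal subgroups arising in this way. The set of restrictions of $\Psi$ to $Q$ is closed under inversion and $r$-th powers, because $F$ fixes $Q$ pointwise. Hence, each kernel occurs at least $d$ times and $\nu\ge\varepsilon s^t$. This proves \eqref{weak}. If $t=1$, then $\kappa\ge p-1$, and (a) or (b) holds. If $t\ge2$, then fewer than $t|Q|/p$ elements are not good, so $\kappa\ge p-t+1$. As $\nu\ge\varepsilon s^t\ge(p+1)q^{t-1}$, we obtain (a).

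\emph{Case 3b: $S$ is classical.} Let $I$ be the corresponding group $\GL(n,r)$, $\GU(n,r)$, $\Sp(n,r)$ or $\mathrm{O}^\epsilon(n,r)$, where $n\ge7$ in the last case. Let $e$ be the order of $r$ modulo $p$ for $\GL$, the order of $-r$ for $\GU$, and $e:=d$ otherwise. Then $d=\operatorname{lcm}(2,e)$. We recall the Sylow structure from \cite{Weir}. The natural module is a direct (orthogonal) sum of $a\ge1$ blocks of dimension $e$ and a space whose isometry group is a $p'$-group. On each block acts a cyclic torus $C$, of order $r^e\pm1$ for $\GL$ and $\GU$, and of order $r^{e/2}\pm1$ otherwise. If $I$ is orthogonal and $e=2$, then $a\ge3$.

Suppose first that $a<p$. Then $p$ divides no outer diagonal automorphism order. If $Z$ is the Sylow $p$-subgroup of $C$, then $Z^a$ is a Sylow subgroup of $I$. Its normalizer in the isometry group $I_0$ of the sum of the blocks has order $|C|^ae^aa!$. Moreover, $\nu\ge\nu_p(I_0')=\nu_p(I_0)$. Using $|I_0|\ge\frac14r^{\dim I_0}$ and $|C|\le2r^{\dim C}$, with the dimensions of the underlying algebraic groups, we obtain
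\[\nu\ge\frac{s^b}{4(2e)^aa!},\qquad b:=\begin{cases}a(ae-1)/2&\text{if $e$ is odd},\\a^2e/2&\text{if $e$ is even and $I$ is not orthogonal},\\a(ae-2)/2&\text{if $I$ is orthogonal}.\end{cases}\]
If $a=1$ or $(a,e)=(2,1)$, then $b\ge1$ and \eqref{weak} follows. Here $Q$ is cyclic and its generators are good, so (a) or (b) holds.

In the remaining cases put $t:=e(a-1)+1$ if $e>1$, and $t:=a-1$ if $e=1$. Let $y=(y_1,\ldots,y_a)\in Z^a$, and identify $Z/Z^p$ with $\FF_p$. Suppose that the residues of the $y_i$ lie in distinct cosets of the subgroup of order $e$ of $\FF_p^\times$. If $e=1$, we instead compute modulo scalars, take $y_1=1$ and require distinct residues. Then $\C_I(y)$ stabilizes each block and centralizes $Z^a$, so $y$ is good. By $(*)$, $\kappa\ge p-t$.

Within each line of the definition of $b$, the difference $b-t-\frac12$ increases with $e\ge2$. Its values at the smallest admissible $e$ are as follows:
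\[\begin{array}{c|ccccc}
&e=1,\ a\ge3&e=3&e=2,\ I\ne\mathrm{O}&e=2,\ I=\mathrm{O},\ a\ge3&e=4,\ I=\mathrm{O}\\\hline
2(b-t)-1&a^2-3a+1&3a^2-7a+3&2a^2-4a+1&2a^2-6a+1&4a^2-10a+5
\end{array}\]
Hence, $b-t-\frac12\ge a^2/18$ throughout. Since $e\le\log_2s$ and $s$ is large, we have $s^{a^2/18}\ge8(2e)^aa!$ for all $a\ge2$. Thus, $\nu\ge2s^{t+1/2}\ge(p+1)s^t$. This proves \eqref{weak} and (a).

Finally, if $a\ge p$, we apply the same estimate to the sum of $p-1$ blocks. Then $b\ge(p-1)(p-2)/2\ge p+\frac12+(p-1)^2/18$, and $\nu\ge(p+1)s^p\ge B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{number}(ii)]
Suppose that $P$ is a redundant Sylow $p$-subgroup of $G$ and $\nu_p(G)<B$. By \cite[Theorem~7]{Sambale}, $p$-solvable groups with this property have at least $q^{p+1}\ge B$ Sylow $p$-subgroups. So the list $\Sigma$ of non-abelian composition factors of order divisible by $p$ is non-empty. By \eqref{modules},
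\begin{equation}\label{size}
\prod_{S\in\Sigma}\nu_p(S)\prod_{j=1}^h|V_j|=\nu_p(G)<B,\qquad\text{and hence}\qquad\prod_{j=1}^h|V_j|<q^p.
\end{equation}
The endomorphism field $E$ of $V_j$ contains a central element of order $p$ of $P/\C_P(V_j)$, so $|E|\ge q$. As $\dim_EV_j$ is a power of $p$, it must be $1$. Therefore, $P/\C_P(V_j)$ is cyclic and acts without non-zero fixed points. Let $H_j$ be the maximal subgroup of $P$ containing $\C_P(V_j)$. Then $\C_{V_j}(x)=0$ for $x\notin H_j$. Also $|V_j|\ge q$ and $h\le p-1$.

\emph{Step 1: $\kappa(S,\alpha)\le h$ for some $S\in\Sigma$ and some $\alpha$.}
Assume the contrary. Let $1=G_0<\ldots<G_n=G$ be our chief series and $P_i:=P\cap G_i$. Starting with $x=1$, we replace $x$ by $xy$ with $y\in P_i$ for $i=n,\ldots,1$. At step $i$ we arrange that $\lambda_M(x)=1$ for $M:=G_i/G_{i-1}$, and that $x\notin H_j$ for those $j$ with $P_{i-1}\le H_j$ and $P_i\nleq H_j$. Later steps preserve these properties.

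If $M$ is a $p'$-group, there is nothing to do. If $M$ is a $p$-group, then we only have to avoid at most $p-1$ cosets of maximal subgroups of $P_i$. Otherwise, let $S_1,\ldots,S_k$ represent the orbits of $\langle x\rangle$ on the simple factors of $M$. Let $Q_l$ be the Sylow subgroup of $S_l$ determined by $P$. Let $\alpha_l$ be the automorphism of $S_l$ induced by $x^{m_l}$, where $m_l$ is the orbit length. If $y$ maps to $y_1\cdots y_k$ with $y_l\in Q_l$, then
\[\lambda_M(xy)=\prod_{l=1}^k\lambda_{S_l}(\alpha_ly_l).\]
The $P$-conjugates of the $Q_l$ generate $P_i/P_{i-1}$. So each relevant $H_j$ fails to contain some $Q_l$ modulo $P_{i-1}$, and we assign it to the last such $l$. Choosing $y_1,\ldots,y_k$ in this order, we need a good element $y_l$ outside at most $h$ cosets of maximal subgroups of $Q_l$. It exists by assumption. In the end, $x$ lies in no $H_j$ and $\lambda_G(x)=1$ by \eqref{modules}. This contradicts redundancy.

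\emph{Step 2: The final contradiction.}
For $S$ and $\alpha$ as in Step~1, we have $\nu_p(S)q^\kappa\le\nu_p(G)<B$. So Lemma~\ref{kappa}(b) applies. Thus, $q\le p^{3/2}$ and $h=p-1$, and \eqref{size} gives $\prod_{S'\in\Sigma}\nu_p(S')<(p+1)q$.

Suppose that $|\Sigma|=1$. Then $S$ is a chief factor on which $P$ induces the inner automorphisms from $Q$. By (b), there is a maximal subgroup $H_0<P$ such that $\lambda_S(x)=1$ for $x\notin H_0$. Now \eqref{modules} forces $P=H_0\cup\ldots\cup H_{p-1}$. But $P$ is not a union of $p$ proper subgroups.

Hence, $|\Sigma|\ge2$, and $\nu_p(S')<q\le p^{3/2}$ for all $S'\in\Sigma$. By Lemma~\ref{kappa}, $\Sigma$ consists of copies of $\PSL(2,p)$. There are exactly two of them, say $S_1$ and $S_2$, because $(p+1)^2>q$. They are chief factors or together form one, so $G$ acts on $S_1\times S_2$. Since $|\Out(S_i)|=2$, all inner automorphisms of $S_1\times S_2$ are induced by $G$. The action of $P$ gives an epimorphism $\pi=(\pi_1,\pi_2)\colon P\to Q_1\times Q_2\cong C_p\times C_p$. Let $u$ have order $(p-1)/2$ modulo $p$. By the Frattini argument, there is $g\in\N_G(P)$ with $\pi(x^g)=\pi(x)^u$ for all $x\in P$.

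By \eqref{modules}, $P$ is the union of the $p+1$ maximal subgroups $\ker\pi_1,\ker\pi_2,H_1,\ldots,H_{p-1}$. The members of such a cover are distinct and contain a common subgroup of index $p^2$, which here must be $\ker\pi$. So $g$ normalizes each $H_j$ and acts on $P/H_j$ as the $u$-th power map. On the other hand, $g$ acts on all groups $R_M$ and therefore permutes the isomorphism types of the $V_j$. As the $H_j$ are distinct, $g$ fixes each type. Over an algebraic closure, the linear characters of $P$ in $V_j$ thus form $\langle g\rangle$-orbits of length at least $(p-1)/2$. Consequently,
\[\prod_{j=1}^{p-1}|V_j|\ge2^{(p-1)^2/2}>p^{3p/2}\ge q^p,\]
contrary to \eqref{size}. Hence, $n_p\ge B$, and the claim follows together with (i).
\end{proof}

\end{document}
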